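\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\fa}{\mathfrak a}
\newcommand{\br}{\mathbb R}
\newcommand{\op}{\operatorname}
\newcommand{\dg}{D_\Gamma^\star}
\newcommand{\bS}{\overline{\Sigma}}
\newcommand{\pS}{\partial\Sigma}

\begin{document}

\title[Uniqueness of conformal measures by covering]{Uniqueness of conformal
measures for Anosov groups by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Sullivan says that a convex cocompact group has only one
conformal measure of critical dimension on the whole sphere at infinity.
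Edwards, Lee and Oh extended it to Zariski dense Anosov subgroups of
semisimple groups of rank at most $3$, and Lee and Oh later removed the bound
on the rank. We give a short proof, valid in every rank. A single covering
argument shows that each conformal measure of critical dimension dominates a
positive multiple of the Patterson-Sullivan measure. This determines its
support and proves its uniqueness at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-elementary discrete group $\Ga$ of isometries of a rank one
symmetric space $X$, with limit set $\La\subset\partial X$ and critical
exponent $\delta$. Patterson and Sullivan built a $\Ga$-conformal probability
measure of dimension $\delta$ on $\La$. In the convex cocompact case no other
exists, even if mass outside $\La$ is allowed.

\begin{thm}[Sullivan \cite{Su}]\label{sul}
A non-elementary convex cocompact group has exactly one conformal probability
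measure of dimension $\delta$ on $\partial X$, and this measure gives full
mass to $\La$.
\end{thm}

This note concerns the higher rank version of Theorem \ref{sul}. From now on
$G$ is a connected semisimple real algebraic group, $P=MAN$ is a minimal
parabolic subgroup, $\F=G/P$ and $\fa=\op{Lie}A$. We write $\F^{(2)}$ for the
open $G$-orbit in $\F\times\F$. We fix a Zariski dense discrete subgroup
$\Ga<G$ which is Anosov with respect to $P$, and use the same definition as
\cite{ELO}, which comes from \cite{GW}. Thus $\Ga$ is the image of a Gromov
hyperbolic group $\Sigma$ under a homomorphism, and there is a continuous
equivariant map $\zeta:\pS\to\F$ that sends pairs of distinct points into
$\F^{(2)}$.

Let $\sigma:G\times\F\to\fa$ be the Iwasawa cocycle (see Section \ref{s2}).
For $\psi\in\fa^*$, a \emph{$(\Ga,\psi)$-conformal measure} is a Borel
probability measure $\la$ on $\F$ satisfying
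\begin{equation}\label{conf}
\la(\ga E)=\int_E e^{-\psi(\sigma(\ga,\xi))}\,d\la(\xi)
\quad\text{for all $\ga\in\Ga$ and Borel $E\subset\F$.}
\end{equation}
In terms of the Busemann function $\beta_\xi(e,\ga)=-\sigma(\ga^{-1},\xi)$,
this reads $\frac{d\ga_*\la}{d\la}(\xi)=e^{\psi(\beta_\xi(e,\ga))}$. The limit
set $\La$ is the smallest non-empty closed $\Ga$-invariant subset of $\F$
\cite{Ben}. When $\la(\La)=1$, we call $\la$ a \emph{$(\Ga,\psi)$-PS measure}.

With $\mathcal L_\Ga\subset\fa^+$ the limit cone and $\psi_\Ga$ the growth
indicator of $\Ga$ (recalled in Section \ref{s4}), the role of $\delta$ is
played by the elements of
\begin{equation}\label{dg}
\dg=\{\psi\in\fa^*:\psi\ge\psi_\Ga,\text{ with equality at some point of }
\mathcal L_\Ga\cap\op{int}\fa^+\}.
\end{equation}
For each $\psi\in\dg$, Quint \cite{Q} constructed a $(\Ga,\psi)$-PS measure
$\nu_\psi$.

\begin{thm}\label{main}
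Let $G$ have any rank and let $\psi\in\dg$. Every $(\Ga,\psi)$-conformal
measure on $\F$ is equal to $\nu_\psi$. In particular, it is supported on
$\La$.
\end{thm}

The statement is known, and our contribution is the proof. For
$\op{rank}G\le3$ it is the main theorem of Edwards, Lee and Oh
\cite[Thm.~1.4]{ELO}, who derived it from local mixing \cite{CS} and a
directional Hopf-Tsuji-Sullivan dichotomy \cite{BLLO}. Lee and Oh \cite{LO2}
reached all ranks by a Borel-Cantelli argument for the $A$-action on
$\Ga\backslash G$. Kim, Oh and Wang \cite{KOW} treated transverse groups, and
Kim and Zimmer (\cite{KZ1}, \cite{KZ2}) gave an axiomatic version that also
covers horofunction boundaries. These proofs have two stages. First, the
divergence of a Poincar\'e series is shown to force a conformal measure onto
the conical limit set. Then one needs uniqueness among measures on $\La$,
which is a separate theorem (see \cite{DK}, \cite{LO1}, \cite{Sa},
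\cite{CZZ}).

We replace both stages by one inequality:
\[
\nu_\psi\le C\la\quad\text{for every $(\Ga,\psi)$-conformal measure $\la$,
with $C=C(\la)$.}
\]
To prove it, we cover $\La$ by the shadows of the elements of word length $n$.
These shadows shrink as $n\to\infty$ and overlap boundedly in all of $\F$, and
on each of them $\la$ has at least a fixed fraction of the mass of $\nu_\psi$.
Theorem \ref{main} follows by subtracting from $\la$ the largest possible
multiple of $\nu_\psi$. Apart from the existence of $\La$ and $\nu_\psi$,
which the statement presupposes, we quote only Tits' representations and
textbook facts on hyperbolic groups. The argument involves no flow,
Poincar\'e series, Borel-Cantelli lemma, Morse lemma or differentiation
theorem, and it does not assume uniqueness on $\La$.

Several ingredients have a history. Comparing two measures on the limit set
through covers by shadows is the method of Sullivan \cite{Su} and Coornaert
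\cite{Co}. Our shadows are variants of the translated basins of attraction in
\cite{Q} and \cite{PSW}, and we handle them by compactness, in the spirit of
\cite{BCZZ}. Bounded overlap was proved inside the limit set by Pozzetti,
Sambarino and Wienhard \cite{PSW}, and in $\F$, for symmetric space shadows,
by Lee and Oh \cite[Lem.~3.1]{LO2}; the latter is the closest earlier step to
ours. The points of this note are that, for word spheres, bounded overlap in
$\F$ takes only a few lines, and that the classical comparison then proves the
whole theorem. We do not recover the mixing and ergodic dichotomy theorems of
the papers above, nor their results on directional limit sets or on groups
that are not Anosov.

\section{Contraction on the Furstenberg boundary}\label{s2}

We may assume that $G$ is not compact, since otherwise $\F$ is a point. Let
$\fa^+$ be the closed Weyl chamber determined by $N$, and $\Pi$ the set of
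simple roots. Let $K$ be a maximal compact subgroup with
$G=K(\exp\fa^+)K=KAN$, and let $w_0\in K$ represent the longest element of the
Weyl group. Then $\F^{(2)}=\{(gP,gw_0P):g\in G\}$, and $\sigma$ is given by
$gk\in K\exp(\sigma(g,kP))N$ for $g\in G$ and $k\in K$. Elements of $\Sigma$
act on every $G$-space through their images in $\Ga$.

\subsection*{Tits' representations}
We use the following standard fact (\cite{Ti}; see \cite[\S6.8]{BQ}). There
are irreducible real algebraic representations $V_\alpha$ of $G$,
$\alpha\in\Pi$, such that
\begin{itemize}
\item their highest restricted weights $\chi_\alpha$ form a basis of $\fa^*$;
\item the weight space $\ell_\alpha$ of $\chi_\alpha$ is a line;
\item $gP\mapsto(g\ell_\alpha)_\alpha$ embeds $\F$ in
$\prod_\alpha\mathbb P(V_\alpha)$.
\end{itemize}
Give $V_\alpha$ a $K$-invariant Euclidean norm, and write $\|g\|_\alpha$ for
the operator norm of $g$ on $V_\alpha$. The lowest weight space is the line
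$w_0\ell_\alpha$. The remaining weight spaces span a $P$-invariant hyperplane
$H_\alpha$, which contains $\ell_\alpha$ because $\chi_\alpha\ne0$.

For $\xi=gP$, let $v^\alpha_\xi$ be a unit vector in $g\ell_\alpha$, and let
$f^\alpha_\xi$ be a linear form of norm one with kernel $gH_\alpha$. Up to
sign, they are well defined and continuous in $\xi$. Since
$\ell_\alpha\subset H_\alpha$ and $w_0\ell_\alpha\not\subset H_\alpha$,
\begin{equation}\label{pair}
f^\alpha_\xi(v^\alpha_\xi)=0,\qquad\text{and}\qquad
f^\alpha_\xi(v^\alpha_\eta)\ne0\ \text{ if }(\xi,\eta)\in\F^{(2)}.
\end{equation}
Since $N$ fixes $\ell_\alpha$ pointwise, the definition of $\sigma$ gives
\begin{equation}\label{iwa}
\|gv^\alpha_\xi\|=e^{\chi_\alpha(\sigma(g,\xi))}.
\end{equation}

\subsection*{The Gromov compactification}
Fix a word length $|\cdot|$ on $\Sigma$ and put
$(g|h)=\frac12(|g|+|h|-|g^{-1}h|)$. The space $\bS=\Sigma\cup\pS$ is compact
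and metrizable, the points of $\Sigma$ are isolated in it, and left
translations extend to homeomorphisms of $\bS$. By Zariski density, $\Sigma$
is not virtually cyclic. The following facts are classical (see \cite{GH},
\cite{Bo}).
\begin{itemize}
\item[(H1)] Each $x\in\pS$ is the limit of a geodesic ray
$e=\ga_0,\ga_1,\ga_2,\dots$ in $\Sigma$.
\item[(H2)] Let $g_i,h_i\in\Sigma$ with $g_i\to x\in\pS$. Then $h_i\to x$ if
and only if $(g_i|h_i)\to\infty$.
\item[(H3)] If $\ga_i\to a\in\pS$ and $\ga_i^{-1}\to b\in\pS$, then
$\ga_ix\to a$ for all $x\in\pS-\{b\}$.
\item[(H4)] $\pS$ is non-empty, has no isolated point, and is
$\Sigma$-minimal.
\end{itemize}
By (H4), $\zeta(\pS)=\La$. By compactness, any sequence with
$|\ga_i|\to\infty$ has a subsequence satisfying the hypothesis of (H3).

The next lemma is a form of the well-known contraction property of Anosov
groups (cf.~\cite{GW}, \cite{KLP}). Zariski density allows a quick proof.

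\begin{lem}\label{rank}
Suppose that $\ga_i\to a\in\pS$ and $\ga_i^{-1}\to b\in\pS$. If the operators
$T_i=\ga_i/\|\ga_i\|_\alpha$ converge to $T\in\op{End}(V_\alpha)$, then
$T=\pm f^\alpha_{\zeta(b)}(\cdot)\,v^\alpha_{\zeta(a)}$.
\end{lem}

\begin{proof}
We omit $\alpha$. The vector $T_iv_{\zeta(x)}$ is a multiple of
$v_{\zeta(\ga_ix)}$. By (H3), $Tv_{\zeta(x)}\in\br v_{\zeta(a)}$ for all
$x\ne b$, and by continuity also for $x=b$. The vectors $v_{\zeta(x)}$,
$x\in\pS$, span a non-zero $\Ga$-invariant subspace, which is $V$ by Zariski
density and irreducibility. Hence $T(V)\subset\br v_{\zeta(a)}$.

Likewise $f_{\zeta(x)}\circ T_i$ is a multiple of $f_{\zeta(\ga_i^{-1}x)}$.
The same argument for $\ga_i^{-1}$ and the irreducible representation $V^*$
gives $f\circ T\in\br f_{\zeta(b)}$ for every $f\in V^*$. So $T$ is a multiple
of $f_{\zeta(b)}(\cdot)\,v_{\zeta(a)}$, and both operators have norm one.
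\end{proof}

\subsection*{A transversality function}
Define $q:\bS\times\F\to[0,1]$ by
\[
q(\ga^{-1},\xi)=\prod_{\alpha\in\Pi}\frac{\|\ga v^\alpha_\xi\|}{\|\ga\|_\alpha}
\quad(\ga\in\Sigma),\qquad
q(x,\xi)=\prod_{\alpha\in\Pi}|f^\alpha_{\zeta(x)}(v^\alpha_\xi)|
\quad(x\in\pS).
\]

\begin{lem}\label{q}
The function $q$ has the following properties.
\begin{enumerate}
\item For $y\in\bS$ and $x\in\pS$, we have $q(y,\zeta(x))=0$ if and only if
$y=x$.
\item $q$ is continuous.
\item If $\ga_i\to a\in\pS$, $\ga_i^{-1}\to b\in\pS$, $\xi_i\to\xi$ and
$q(b,\xi)>0$, then $\ga_i\xi_i\to\zeta(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from \eqref{pair}, as $q>0$ on $\Sigma\times\F$.

The function $q$ is continuous on the open set $\Sigma\times\F$, and its
restriction to $\pS\times\F$ is continuous. So for (2), as for (3), we need
only consider a sequence $(\ga_i^{-1},\xi_i)\to(b,\xi)$ with $\ga_i\in\Sigma$
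and $b\in\pS$. It suffices to obtain each asserted limit along a subsequence
of any given subsequence. We may therefore assume that $\ga_i\to a\in\pS$,
that each $\ga_i/\|\ga_i\|_\alpha$ converges, and, after choosing signs, that
$v^\alpha_{\xi_i}\to v^\alpha_\xi$. By Lemma \ref{rank},
\[
\frac{\ga_iv^\alpha_{\xi_i}}{\|\ga_i\|_\alpha}\longrightarrow
\pm f^\alpha_{\zeta(b)}(v^\alpha_\xi)\,v^\alpha_{\zeta(a)}
\qquad\text{for all }\alpha\in\Pi.
\]
Taking norms gives (2). If $q(b,\xi)>0$, none of these limits is zero. Then
$\br v^\alpha_{\ga_i\xi_i}\to\br v^\alpha_{\zeta(a)}$ in $\mathbb P(V_\alpha)$
for all $\alpha$, which gives (3).
\end{proof}

\section{Comparison of conformal measures}\label{s3}

This section proves the inequality announced in the introduction.

\begin{thm}\label{dom}
Let $\psi\in\fa^*$, let $\nu$ be a $(\Ga,\psi)$-PS measure, and let $\la$ be a
$(\Ga,\psi)$-conformal measure on $\F$. Then $\nu\le C\la$ for some $C>0$.
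\end{thm}

For $\ga\in\Sigma$ and $\e>0$, define the compact sets
\[
B_\e(\ga)=\{\xi\in\F:q(\ga^{-1},\xi)\ge\e\}\quad\text{and}\quad
O_\e(\ga)=\ga B_\e(\ga).
\]
We call $O_\e(\ga)$ the \emph{shadow} of $\ga$. Proposition \ref{cover}
describes how the shadows sit in $\F$, and Proposition \ref{shadow}, a version
of Sullivan's shadow lemma, compares their masses.

\subsection*{Shadows of a word sphere}
Let $S_n=\{\ga\in\Sigma:|\ga|=n\}$.

\begin{prop}\label{cover}
For every sufficiently small $\e>0$:
\begin{enumerate}
\item for each $n$, the shadows $O_\e(\ga)$, $\ga\in S_n$, cover $\La$;
\item $r_n:=\max_{\ga\in S_n}\op{diam}O_\e(\ga)\to0$, for a fixed Riemannian
metric on $\F$;
\item there is $m$, independent of $n$, such that each point of $\F$ lies in
$O_\e(\ga)$ for at most $m$ elements $\ga\in S_n$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Q$ be the set of points of $\bS\times\pS$ that are limits of pairs
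$(g,h)\in\Sigma\times\Sigma$ with $(g|h)=0$. It is compact, and by (H2) it
contains no pair $(x,x)$. By Lemma \ref{q}(1) and (2), $q(y,\zeta(x))\ge\e$
for all $(y,x)\in Q$ once $\e$ is small.

Given $x\in\pS$, take a ray $(\ga_k)$ as in (H1). For $k\ge n$ we have
$(\ga_n^{-1}|\ga_n^{-1}\ga_k)=\frac12(n+(k-n)-k)=0$. Letting $k\to\infty$
shows that $(\ga_n^{-1},\ga_n^{-1}x)\in Q$. Hence
$\ga_n^{-1}\zeta(x)\in B_\e(\ga_n)$, that is, $\zeta(x)\in O_\e(\ga_n)$.

(2) If not, there are $|\ga_i|\to\infty$ and $\xi_i,\eta_i\in B_\e(\ga_i)$
such that $\ga_i\xi_i$ and $\ga_i\eta_i$ stay a definite distance apart. Pass
to a subsequence so that
\begin{equation}\label{sub}
\ga_i\to a,\qquad\ga_i^{-1}\to b,\qquad\xi_i\to\xi,\qquad\eta_i\to\eta.
\end{equation}
By continuity, $q(b,\xi)\ge\e$ and $q(b,\eta)\ge\e$. By Lemma \ref{q}(3), both
$\ga_i\xi_i$ and $\ga_i\eta_i$ tend to $\zeta(a)$, a contradiction.

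(3) Balls in $\Sigma$ are finite, so it is enough to bound $|g^{-1}h|$ over
all pairs with $|g|=|h|$ and $O_\e(g)\cap O_\e(h)\ne\emptyset$. Suppose there
is no bound. Then we can find
\[
|g_i|=|h_i|,\qquad\xi_i\in B_\e(g_i),\qquad\eta_i\in B_\e(h_i),\qquad
g_i\xi_i=h_i\eta_i,
\]
such that $\ga_i:=g_i^{-1}h_i$ satisfies $|\ga_i|\to\infty$. Again we may
assume \eqref{sub}. Because $|g_i|=|h_i|$,
\[
(\ga_i|g_i^{-1})=(\ga_i^{-1}|h_i^{-1})=\tfrac12|\ga_i|\longrightarrow\infty.
\]
By (H2), $g_i^{-1}\to a$ and $h_i^{-1}\to b$. Continuity of $q$ now gives
\[
q(a,\xi)\ge\e\quad\text{and}\quad q(b,\eta)\ge\e.
\]
By the second inequality and Lemma \ref{q}(3), $\xi_i=\ga_i\eta_i\to\zeta(a)$.
Thus $q(a,\xi)=q(a,\zeta(a))=0$, contradicting the first.
\end{proof}

\subsection*{Masses of shadows}

\begin{prop}\label{shadow}
Let $\nu$ and $\la$ be $(\Ga,\psi)$-conformal measures on $\F$. For every
sufficiently small $\e>0$ there is $c>0$ such that
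\[
\nu(O_\e(\ga))\le c\,\la(O_\e(\ga))\quad\text{for all }\ga\in\Sigma.
\]
\end{prop}

\begin{proof}
The support of $\la$ is closed and $\Ga$-invariant, so it contains $\La$. By
Lemma \ref{q}(1) and (2), the function $y\mapsto\int q(y,\xi)\,d\la(\xi)$ is
therefore positive and continuous on the compact space $\bS$. Let $2\e$ be at
most its minimum. Since $q\le1$,
\[
2\e\le\int q(\ga^{-1},\xi)\,d\la(\xi)\le\la(B_\e(\ga))+\e,
\]
and so $\la(B_\e(\ga))\ge\e$ for all $\ga\in\Sigma$.

Write $\psi=\sum_\alpha s_\alpha\chi_\alpha$, and put
$s=\sum_\alpha|s_\alpha|$ and $J(\ga)=\prod_\alpha\|\ga\|_\alpha^{-s_\alpha}$.
By \eqref{iwa},
\[
e^{-\psi(\sigma(\ga,\xi))}=J(\ga)\prod_{\alpha\in\Pi}
\Bigl(\frac{\|\ga v^\alpha_\xi\|}{\|\ga\|_\alpha}\Bigr)^{-s_\alpha}.
\]
For $\xi\in B_\e(\ga)$ each ratio in parentheses lies in $[\e,1]$, so the
product lies in $[\e^s,\e^{-s}]$. Applying \eqref{conf} with $E=B_\e(\ga)$, we
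get
\[
\nu(O_\e(\ga))\le\e^{-s}J(\ga)\quad\text{and}\quad
\la(O_\e(\ga))\ge\e^{s+1}J(\ga).
\]
Take $c=\e^{-2s-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dom}]
Fix $\e$ small enough for both propositions. Let $E\subset\F$ be closed, let
$E_n$ be its closed $r_n$-neighborhood, and let $I_n$ be the set of
$\ga\in S_n$ whose shadow meets $E$. By Proposition \ref{cover}, these shadows
cover $E\cap\La$, lie in $E_n$, and have multiplicity at most $m$. As
$\nu(\La)=1$,
\[
\nu(E)\le\sum_{\ga\in I_n}\nu(O_\e(\ga))
\le c\sum_{\ga\in I_n}\la(O_\e(\ga))\le cm\,\la(E_n).
\]
Since $E$ is closed and $r_n\to0$, we have $\la(E_n)\to\la(E)$. Hence
$\nu(E)\le cm\,\la(E)$ for closed sets, and by inner regularity for all Borel
sets.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\subsection*{Quint's measures}
Let $\mu:G\to\fa^+$ be the Cartan projection, so that $g\in K\exp(\mu(g))K$.
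The limit cone $\mathcal L_\Ga$ is the asymptotic cone of $\mu(\Ga)$. The
growth indicator is given by $\psi_\Ga(0)=0$ and
$\psi_\Ga(u)=\|u\|\inf_{\mathcal C}\tau_{\mathcal C}$ for $u\ne0$. Here
$\|\cdot\|$ is the Killing norm, $\mathcal C$ runs over the open cones in
$\fa$ containing $u$, and $\tau_{\mathcal C}$ is the infimum of those
$t\in\br$ with $\sum_{\ga\in\Ga,\,\mu(\ga)\in\mathcal C}e^{-t\|\mu(\ga)\|}<\infty$.
These notions enter only through the existence theorem that defines
$\nu_\psi$.

\begin{thm}[Quint {\cite[Thm.~8.4]{Q}}]\label{quint}
For any Zariski dense discrete subgroup $\Ga<G$ and any $\psi\in\dg$, there is
a $(\Ga,\psi)$-conformal measure $\nu_\psi$ with $\nu_\psi(\La)=1$.
\end{thm}

Theorem \ref{main} is thus the case $\nu=\nu_\psi$ of the following statement.

\begin{thm}
Let $\Ga<G$ be Zariski dense and Anosov with respect to $P$, let
$\psi\in\fa^*$, and let $\nu$ be a $(\Ga,\psi)$-PS measure. Then every
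$(\Ga,\psi)$-conformal measure $\la$ on $\F$ is equal to $\nu$.
\end{thm}

\begin{proof}
We finish as in the Perron-Frobenius theorem. The set
$\{t\ge0:t\nu\le\la\}$ is a closed subset of $[0,1]$ containing $0$. Let $t$
be its maximum, and suppose that $t<1$. Condition \eqref{conf} is linear in
the measure, so the probability measure $\la'=(\la-t\nu)/(1-t)$ is
$(\Ga,\psi)$-conformal. By Theorem \ref{dom}, $\nu\le C\la'$ for some $C>0$.
Then
\[
\la=t\nu+(1-t)\la'\ge\Bigl(t+\frac{1-t}{C}\Bigr)\nu,
\]
contrary to the choice of $t$. Hence $t=1$, so $\nu\le\la$. Both measures have
total mass one, and therefore $\la=\nu$.
\end{proof}

\end{document}
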